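\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newtheorem{remark}{Comment}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Preg}{\mathcal{P}_{\mathrm{reg}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GN}{\mathbb{G}_N}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\var}{\mathrm{var}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Intersection bounds with continuous instruments]{Optimal inference for best linear approximations to intersection bounds with continuous instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how accurately one can estimate, and how tightly one can cover, the best linear approximations to a function whose bounds are optimized over a continuous instrument. The bounds may be conditional means or conditional quantiles. We find the minimax rate, up to logarithmic factors, with no restriction on the optimum, with growth of a given order around the optimal set, and with a nondegenerate interior optimum. Root-$n$ estimation is impossible in every case. In the last case the rate has three regimes, and the bound can be learned polynomially faster than the instrument value that attains it. One estimator of the support function achieves all these rates. It yields a bootstrap confidence set that is uniformly valid with no assumption on uniqueness, curvature or instrument strength, and whose excess width is minimax in every class at once. The results also give the minimax rate for the value of an optimal rule with a continuous treatment.
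\newline\newline
JEL Classification Codes: C13, C14, C26.
\end{abstract}

\keywords{Partial identification; intersection bounds; continuous instrument; support function; minimax rate; adaptive confidence set.}
\maketitle

\section{Introduction}

This paper studies inference on a function of covariates $x\in[0,1]^d$ that is only known to lie between
\[
\theta_0(x)=\max_{v\in[0,1]^k}m_0(x,v)\qquad\text{and}\qquad\theta_1(x)=\min_{v\in[0,1]^k}m_1(x,v).
\]
Here $v$ is a continuous instrument, and $m_0,m_1$ are conditional means or quantiles. Exclusion restrictions in models with selection, missing outcomes or endogenous treatment lead to bounds of this form (Manski, 2003). Chandrasekhar, Chernozhukov, Molinari and Schrimpf (2012, henceforth CCMS) proposed to summarize such a band by the set $B$ of coefficients of its best linear approximations. They proved a root-$n$ Gaussian approximation for the support function of $B$, assuming that the estimated bounds are asymptotically linear. They include instruments among their applications, but they verify that assumption only for bounds that are not optimized over an instrument.

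Two questions remain. How well can $B$ be learned when the instrument is continuous? And can inference be both valid and tight when the researcher does not know whether the instrument is strong, or whether its best value is unique?

We answer both. Let the model have H\"older smoothness $s>2$, and put $D=2s+d+k$. Up to logarithmic factors, the minimax Hausdorff error for $B$ is $n^{-\gamma}$, with $\gamma$ as in Table \ref{tab}.

\begin{table}[h]
\caption{Minimax exponents.}\label{tab}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lll}
\hline
Class $\QQ$ & Optimum over $v$ & Exponent $\gamma(\QQ)$\\ \hline
$\PP$ & unrestricted & $\dfrac{s}{D}$\\
$\PP_\kappa$ & growth of integer order $2\le\kappa<s$ & $\min\Big\{\dfrac{s}{2s+k},\ \dfrac{\kappa(s-1)}{(\kappa-1)D}\Big\}$\\
$\Preg$ & unique, interior, nondegenerate & $\min\Big\{\dfrac{s}{2s+k},\ \dfrac{4(s-1)}{4s+2k+d},\ \dfrac{s(s-1)}{D}\Big\}$\\[6pt] \hline
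\end{tabular}
\end{table}

Every exponent is below $1/2$. The root-$n$ theory of CCMS therefore does not extend uniformly to a continuous instrument, however smooth the model. Without a shape restriction, averaging over $x$ brings no polynomial gain: $B$ is as hard to estimate as the whole function $m_0$. The exponent $s/(2s+k)$ is that of an oracle who knows the best instrument value at each $x$, and the table says when the oracle can be matched.

The natural approach is to learn the best value on one part of the sample and to evaluate the bound there on another part. In $\PP$ and $\PP_\kappa$ the price of learning that value cannot be avoided. In $\Preg$ it can be reduced. We estimate the loss due to the learned value by multilinear statistics of degree up to four, and add it back. This doubles the number of covariates for which the oracle rate is reached, and improves the exponent beyond that number.

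Our main result for practice is a single confidence set for $B$. It has uniform asymptotic coverage over the unrestricted class $\PP$. Its excess width has the order $n^{-\gamma(\QQ)}$, up to logarithms, on every class $\QQ$ in the table. No confidence set does better, even one built for $\QQ$ alone. Wherever the oracle exponent is the strict minimum, its asymptotic coverage is exact.

The results have limits. We take $s$ as known, we require the design to be as smooth as the bounds, and we fix the quantile level. We do not determine the logarithmic factors outside the oracle regime.

\medskip
\noindent\textbf{Related Literature.} The support function approach is due to Beresteanu and Molinari (2008) and Bontemps, Magnac and Maurin (2012). Chernozhukov, Lee and Rosen (2013) treat intersection bounds with a continuous instrument at a fixed covariate value, and our growth condition is modeled on theirs. Covariate averages of a maximum over \emph{finitely many} values are studied by Luedtke and van der Laan (2016), Semenova (2023), Levis et al.\ (2025), Whitehouse et al.\ (2025), Chen, Chen and Gao (2025), and Khandamiryan and Semenova (2026). They obtain root-$n$ inference under margin and first-stage rate conditions. Semenova (2023) notes that her conditions confine the instrument to a finite set, and suggests kernel localization for the continuous case. Our first-order term is a localized score of the type used by Kallus and Zhou (2018) and Colangelo and Lee (2020).

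The closest work on rates is Chen and Gao (2025). They show that $n^{-s/(2s+k)}$ is the minimax rate for integrals over a submanifold of codimension $k$, given enough smoothness when the integral is nonlinear. The maximum of a single function was studied by Ibragimov and Khas'minskii (1982). We know of no earlier result giving the other exponents in Table \ref{tab} for this problem. The closest work on validity is Ji, Lei and Spector (2023), who exploit the fact that any learned dual solution gives a valid outer bound; see also Donoho (1988) on one-sided inference. We use the same principle, and show that it is compatible with higher-order corrections.

Several tools are borrowed. Truncated multiresolution expansions of multilinear functionals come from Kerkyacharian and Picard (1996) and Robins et al.\ (2008). The lower bound by random signs follows Bickel and Ritov (1988) and Birg\'e and Massart (1995). Lower bounds by moment matching follow Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). That the finite smoothness of a functional can itself limit the rate is known in Gaussian shift models (Nemirovski, 2000; Koltchinskii and Zhilova, 2021).

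\medskip
\noindent\textbf{Structure of the Paper.} Section 2 defines the problem and Section 3 gives examples. Section 4 describes the estimator and states the conditions and theorems. Section 5 concludes. The Appendix contains the proofs.

\section{The General Framework}

We observe $n$ independent copies of $W=(y_0,y_1,x,v)$, with $d,k\ge1$. The pair $(x,v)$ has density $p$ on $[0,1]^{d+k}$, and $x$ has density $f$. Let $\psi$ be a known measurable function with $|\psi|\le1$. For $\ell=0,1$ and $t\in[0,1]$, put
\[
G_\ell(t,x,v)=\E[\psi(y_\ell,t)\mid x,v]\,p(x,v).
\]
The function $m_\ell(x,v)$ is the root of $G_\ell(\cdot,x,v)$. The two leading cases are the \emph{mean}, with $\psi(y,t)=y-t$ and $y_\ell\in[0,1]$, and the \emph{$\alpha$-quantile}, with $\psi(y,t)=\alpha-1\{y\le t\}$. The range $[0,1]$ for $t$ is a normalization.

Let $z=(1,x')'$ and $\Sigma=\E[zz']^{-1}$. The set of best linear approximations is
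\[
B=\{\Sigma\,\E[z\phi(x)]:\ \theta_0\le\phi\le\theta_1\}.
\]
It is convex and compact. For $q$ in the unit sphere $\mathcal S^d\subset\mathbb R^{d+1}$, write $z_q=q'\Sigma z$. The support function of $B$ is
\begin{equation}\label{eq:sigma}
\sigma(q)=\sup_{\beta\in B}q'\beta=\E\big[z_q^+\theta_1(x)-z_q^-\theta_0(x)\big],
\end{equation}
as one sees by choosing $\phi$ pointwise.

Our loss is $\|\hat\sigma-\sigma\|=\sup_q|\hat\sigma(q)-\sigma(q)|$. This is the Hausdorff distance when $\hat\sigma$ is the support function of a compact convex set. Any other $\hat\sigma$ can be replaced by a nearest such function, which at most doubles the loss.

\section{Motivating Examples}

\subsection{Sample Selection With an Exclusion Restriction}
An outcome $y$ is seen only for participants. Set $y_0=y_1=y$ for participants, and let $y_0,y_1$ be the extreme possible values for everyone else. If the instrument does not affect the law of $y$ given $x$, then the $\alpha$-quantile of $y$ given $x$ lies between $\theta_0(x)$ and $\theta_1(x)$. The conditional mean obeys the analogous bounds.

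The class to which the model belongs depends on the instrument. If the bounds are concave and convex in $v$ with an interior optimum, as when participation peaks at an intermediate value, the law is typically in $\Preg$. If they improve strictly up to the edge of the support, it is typically in $\PP_2$. An irrelevant instrument makes every value optimal, which is also allowed in $\PP_2$. An instrument with an arbitrarily weak effect is covered only by $\PP$.

\subsection{Distribution Regression}
Let $\psi(y,t)=1\{y\le\alpha\}-\Phi(t)$ for a known, suitably rescaled link $\Phi$, and exchange the roles of the two interval endpoints. This gives bounds on $\Phi^{-1}(\Prob(y\le\alpha\mid x))$. Our upper bounds and confidence sets apply to this case.

\subsection{Optimal Rules With a Continuous Treatment}
Let $v$ be a dose or a price that is unconfounded given $x$, and let $m_0$ be the mean outcome. Then $\E[\theta_0(x)]$ is the value of the best individualized rule. Table \ref{tab} also gives the minimax rates for this number. Our lower bounds are proved for it directly, and the upper bounds follow by taking the weight $w=1$ below.

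\section{Estimation and Inference}

\subsection{Overview of the Results}
Write
\[
\gamma_1=\frac{s}{2s+k},\qquad\gamma_2=\frac{4(s-1)}{4s+2k+d},\qquad\gamma_3=\frac{s(s-1)}{D},\qquad\bar\gamma=\min\{\gamma_2,\gamma_3\}.
\]
The estimator is centered at a random function $\sigma^\circ$ that is never below $\sigma$. Its error around $\sigma^\circ$ is an approximately Gaussian term plus a remainder of order $n^{-\bar\gamma}$, whatever the shape of the optimum. This gives validity. The shape matters only for the gap $\sigma^\circ-\sigma$, which is zero in $\Preg$. This gives adaptation.

\subsubsection{Estimation}
We describe the construction for $\ell=0$ and drop the subscript. For $\ell=1$, replace maxima by minima and reverse the matrix inequality in step 4. Split the sample into five equal folds numbered $0,\dots,4$, discarding at most four observations. Let $\EN$ be the average over the $N$ observations in folds $1,\dots,4$. Let $r$ be the largest integer strictly below $s$. Choose an integer $l_0$ with $2^{l_0D}\asymp n$, and put $h=2^{-l_0}$.

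\medskip\noindent\emph{1. Series estimators.} Let $\Pi_l$ be the kernel of the $L^2$ projection onto functions that are polynomials of degree at most $r$ on each dyadic cube of side $2^{-l}$ in $[0,1]^{1+d+k}$. Let $\hat G_l^{(i)}(\xi)$ be the average over fold $i$ of
\[
\int_0^1\Pi_l\big(\xi,(t,x,v)\big)\,\psi(y,t)\,dt .
\]
Its mean is the projection of $G$. Let $\hat f_l^{(i)}$ be the analogous projection estimator of $f$ on $[0,1]^d$. Derivatives of piecewise polynomials are taken within cubes.

\medskip\noindent\emph{2. Pilot.} Put $\tilde f=\hat f^{(0)}_{l_0}$, and let $\hat\Sigma$ be the sample analog of $\Sigma$ in fold 0. Let $P_Q$ be the polynomial that equals $\hat G^{(0)}_{l_0}$ on the cube $Q$, and put $\tilde G=\sum_Q\chi_QP_Q$. Here $(\chi_Q)$ is a smooth partition of unity, $\chi_Q$ is supported on the concentric cube of side $2h$, and $|\partial^\nu\chi_Q|\lesssim h^{-|\nu|}$. Let $\tilde m(x,v)$ be the root of $\tilde G(\cdot,x,v)$. Let $\tilde v(x)$ be the lexicographically first maximizer of $\tilde m(x,\cdot)$, and put
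\[
\tilde t(x)=\tilde m(x,\tilde v(x)),\qquad \xi(x)=(\tilde t(x),x,\tilde v(x)).
\]

Let the vector $a=a(x)$ collect $f(x)$ and the partial derivatives of $G$ in $(t,v)$ at $\xi(x)$, of order at most $\min\{r,3\}$. We write $a_0$ for the value of $G$, and $a_t,a_v,a_{tt},a_{tv},a_{vv}$ for the derivatives. We write $A_2$ and $A_3$ for the forms of all second and all third derivatives, with $A_3=0$ if $s\le3$. Let $\tilde a$ be the same vector computed from $(\tilde f,\tilde G)$.

\medskip\noindent\emph{3. First-order score.} Let $K_b$ be the kernel of the same projection in $v$ alone, with cubes of dyadic side $b$. We take either $b\asymp n^{-1/(2s+k)}$ or the undersmoothed $b\asymp n^{-1/(2s+k)}/\log n$. Put
\[
\hat\phi(W)=\tilde t(x)-\frac{\tilde f(x)}{\tilde a_t(x)}\,K_b(\tilde v(x),v)\,\psi(y,\tilde t(x)).
\]

\medskip\noindent\emph{4. Local expansion.} Let $\mathcal R$ be the set of $x$ for which $\tilde v(x)$ is at least $1/\log n$ from the boundary and $\tilde a_{vv}(x)\preceq-I/\log n$. Define
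\begin{equation}\label{eq:delta}
\begin{gathered}
\delta_1=-\frac{a_0}{a_t},\qquad
\delta_v=\begin{cases}-a_{vv}^{-1}(a_v+a_{tv}\delta_1),&x\in\mathcal R,\\0,&x\notin\mathcal R,\end{cases}\qquad\delta=(\delta_1,\delta_v),\\
\delta_2=-\frac{a_v'\delta_v+\frac12A_2[\delta,\delta]}{a_t},\qquad
\delta_3=-\frac{\delta_2(a_{tt}\delta_1+a_{tv}'\delta_v)+\frac16A_3[\delta,\delta,\delta]}{a_t}.
\end{gathered}
\end{equation}
Expand $f\cdot(\delta_1+\delta_2+\delta_3)$ as a Taylor series in $a$ around $\tilde a$. The \emph{correction monomials} are its terms of degree $j=2,3,4$. Each has the form $\mu(x)\epsilon_1(x)\cdots\epsilon_j(x)$, where $\mu$ is computed from fold 0 and each $\epsilon_i$ is a coordinate of $a-\tilde a$.

\medskip\noindent\emph{5. Corrections.} If $\epsilon_i(x)=\partial^\nu(G-\tilde G)(\xi(x))$, put
\[
\hat\Delta_{il_0}(x)=\partial^\nu(\hat G^{(i)}_{l_0}-\tilde G)(\xi(x)),\qquad
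\hat\Delta_{il}(x)=\partial^\nu(\hat G^{(i)}_{l}-\hat G^{(i)}_{l-1})(\xi(x))\quad(l>l_0).
\]
If $\epsilon_i=f-\tilde f$, use the same formulas with $f$. For $\mathbf l=(l_1,\dots,l_j)$ with all $l_i\ge l_0$, put
\[
\Lambda(\mathbf l)=D\sum_{i=1}^j(l_i-l_0)-d\max_il_i .
\]
Given a weight function $w$, estimate $I(w)=\int w\mu\,\epsilon_1\cdots\epsilon_j\,dx$ by the finite sum
\[
\hat I(w)=\sum_{\mathbf l:\ \Lambda(\mathbf l)\le0}\ \int w\mu\,\hat\Delta_{1l_1}\cdots\hat\Delta_{jl_j}\,dx .
\]
Let $\hat\Psi(w)$ be $\EN[w\hat\phi]$ plus the sum of $\hat I(w)$ over all correction monomials.

\medskip\noindent\emph{6. Support function.} With $\hat z_q=q'\hat\Sigma z$, put
\[
\hat\sigma(q)=\hat\Psi_1(\hat z_q^+)-\hat\Psi_0(\hat z_q^-).
\]
If some step is undefined, set $\hat\sigma=0$. For bounds on the expected loss we truncate $\hat\sigma$ at $\pm\log n$.

\subsubsection{Multiplier Bootstrap}
Use the undersmoothed $b$ and proceed as follows.
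\begin{enumerate}
\item Compute $g_q(W)=b^{k/2}\big(\hat z_q^+\hat\phi_1(W)-\hat z_q^-\hat\phi_0(W)\big)$.
\item Draw independent standard normal $e_i$, and form $Z^*(q)=\sqrt N\,\EN[e_ig_q(W_i)]$. Let $\hat c$ be the $(1-\tau)$-quantile of $\sup_qZ^*(q)$ given the data.
\item With $\rho_n=n^{-\bar\gamma}(\log n)^{C_0}$ and $C_0=C_0(s,d,k)$ from Theorem \ref{thm:limit}, report
\[
CS_n=\big\{\beta:\ q'\beta\le\hat\sigma(q)+(Nb^k)^{-1/2}\hat c+\rho_n\ \text{ for all }q\in\mathcal S^d\big\}.
\]
\end{enumerate}

\subsection{Regularity Conditions}
Fix $s>2$ and constants $c,L>0$. The ball $H^s(L)$ consists of functions whose derivatives up to order $r$ are bounded by $L$, and whose derivatives of order $r$ are H\"older of order $s-r$ with constant $L$. Let $V_\ell(x)=\{v:m_\ell(x,v)=\theta_\ell(x)\}$. Distances to this set are in the maximum norm. Each condition is imposed for $\ell=0,1$ and all values of the arguments.

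\begin{condition}[Design]\label{c1}
$p\le L$, $f\ge c$ and $f\in H^s(L)$.
\end{condition}

\begin{condition}[Smoothness of the Bounds]\label{c2}
$G_\ell\in H^s(L)$ and $\partial_tG_\ell\le-c$. The root $m_\ell$ exists and lies in $[c,1-c]$, and $\theta_0\le\theta_1$. Also $p(x,v)\,\var(\psi(y_\ell,t)\mid x,v)\ge c$.
\end{condition}

\begin{condition}[Growth of Order $\kappa$]\label{c3}
$|m_\ell(x,v)-\theta_\ell(x)|\ge c\,\mathrm{dist}(v,V_\ell(x))^\kappa$.
\end{condition}

\begin{condition}[Regular Optimum]\label{c4}
Condition \ref{c3} holds with $\kappa=2$, and $V_\ell(x)$ is a single point of $[c,1-c]^k$.
\end{condition}

The class $\PP$ consists of the laws that satisfy \ref{c1} and \ref{c2}. For an integer $2\le\kappa<s$, the class $\PP_\kappa$ adds \ref{c3}. The class $\Preg$ adds \ref{c4}. Thus $\Preg\subset\PP_2\subset\PP_3\subset\dots\subset\PP$.

\subsubsection{Discussion of conditions}
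For means, the smoothness in \ref{c2} holds when $p$ and $m_\ell$ are $s$-smooth. For quantiles, it holds when $p$ and the conditional distribution function are $s$-smooth for $t\in[0,1]$. The bound on $\partial_tG_\ell$ then asks that the joint density of $(y_\ell,x,v)$ be bounded away from zero there. Atoms outside $[0,1]$, such as those created by selection, are allowed. Condition \ref{c3} permits multiple optima and optima on the boundary. The estimator uses $s$, but not $c$, $L$ or $\kappa$.

\subsection{Theoretical Results}
Below, $\QQ$ is any class in Table \ref{tab}, and $C$ denotes constants depending only on $(s,d,k)$. We say that $\QQ$ is in the \emph{oracle regime} if $\gamma_1$ is the unique smallest entry of the minimum defining $\gamma(\QQ)$. The lower bounds in Theorems \ref{thm:rate} and \ref{thm:cslower} concern the mean or a quantile, with $c$ small enough and $L$ large enough given $(s,d,k,\alpha)$. All other statements hold for every $\psi$, $c$ and $L$.

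\begin{theorem}[Minimax Rates]\label{thm:rate}
For each $\QQ$,
\[
n^{-\gamma(\QQ)}(\log n)^{-C}\ \lesssim\ \inf_{\check\sigma}\sup_{P\in\QQ}\E\|\check\sigma-\sigma\|\ \lesssim\ n^{-\gamma(\QQ)}(\log n)^{C},
\]
where the infimum is over all estimators. In the oracle regime both logarithmic factors can be removed. The estimator $\hat\sigma$ with $b\asymp n^{-1/(2s+k)}$ attains all the upper bounds.
\end{theorem}

Let $\E_0$ denote expectation given fold 0, and put $\GN=\sqrt N(\EN-\E_0)$.

\begin{theorem}[Limit Theory for the Support Function Process]\label{thm:limit}
For large $n$ and every $P\in\PP$, there are an event $\mathcal E$ with $\Prob(\mathcal E)\ge1-1/n$ and a function $\sigma^\circ$, both determined by $P$ and fold 0, such that the following hold uniformly on $\mathcal E$ and over $\PP$.
\begin{enumerate}
\item[(a)] For a constant $C_0=C_0(s,d,k)$, uniformly in $q$,
\[
\hat\sigma(q)-\sigma^\circ(q)=(Nb^k)^{-1/2}\GN g_q+O\big(b^s+n^{-1/2}\log n\big)+R(q),
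\]
where $\E_0\|R\|\lesssim n^{-\bar\gamma}(\log n)^{C_0-1}$.
\item[(b)] $0\le\sigma^\circ-\sigma\lesssim n^{-s/D}(\log n)^C$. On $\PP_\kappa$ the exponent $s/D$ can be replaced by $\kappa(s-1)/((\kappa-1)D)$. On $\Preg$ we have $\sigma^\circ=\sigma$.
\item[(c)] Let $Z_n$ be the centered Gaussian process with the covariance of $g_q$ given fold 0. Its variances are bounded and bounded away from zero. The bounded Lipschitz distance in $\ell^\infty(\mathcal S^d)$ between the law of $Z_n$ and that of $\GN g$ given fold 0 tends to zero. The distance between the law of $Z_n$ and that of $Z^*$ given the data tends to zero in probability.
\end{enumerate}
\end{theorem}

Let $B^\varepsilon$ be the set of points within distance $\varepsilon$ of $B$.

\begin{theorem}[Honest and Adaptive Bootstrap Inference]\label{thm:cs}
For each $\tau\in(0,1)$,
\[
\liminf_{n\to\infty}\ \inf_{P\in\PP}\Prob(B\subseteq CS_n)\ge1-\tau .
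\]
For each $\QQ$, with $\varepsilon_n=n^{-\gamma(\QQ)}(\log n)^C$, we have $\inf_{P\in\QQ}\Prob(CS_n\subseteq B^{\varepsilon_n})\to1$. If $\QQ$ is in the oracle regime, then $\Prob(B\subseteq CS_n)\to1-\tau$ uniformly over $\QQ$.
\end{theorem}

\begin{theorem}[Optimality of the Confidence Set]\label{thm:cslower}
Let $\mathcal C_n$ be any random set with $\liminf_n\inf_{P\in\QQ}\Prob(B\subseteq\mathcal C_n)\ge1-\tau$. With $\varepsilon_n=n^{-\gamma(\QQ)}(\log n)^{-C}$,
\[
\liminf_{n\to\infty}\ \sup_{P\in\QQ}\Prob(\mathcal C_n\not\subseteq B^{\varepsilon_n})\ge1-\tau .
\]
\end{theorem}

\begin{remark}[The three regimes]
Put $d^*=(s-2)(2s+k)$. In $\Preg$ the exponent is $\gamma_1$ when $d\le2d^*/s$. It is $\gamma_3$ when $s<4$ and $d\ge2d^*/(4-s)$, and it is $\gamma_2$ otherwise. For $k=1$ and $s=3$ this gives $3/7$ for $d\le4$, then $8/(14+d)$ for $5\le d\le14$, and $6/(7+d)$ for larger $d$.

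The exponent $\gamma_2$ comes from the squared gradient $a_v'a_{vv}^{-1}a_v$, a quadratic functional on a thin set. The exponent $\gamma_3$ has a different origin. The optimum can be located only to within $u=n^{-(s-1)/D}$. On that scale an $s$-smooth function can oscillate by $u^s$, and the data do not reveal whether the optimum sits on a crest or in a trough.
\end{remark}

\begin{remark}[The bound versus the rule that attains it]\label{rem:rule}
Over $\Preg$, the worst-case expected regret $\E[\theta_0(x)-m_0(x,\check v(x))]$ of any estimated rule $\check v$ is at least of order $n^{-2(s-1)/D}$; see Step 8 of Section \ref{sec:lower}. A method that estimates the bound at a learned rule inherits this bias, so it can match the oracle only if $d\le d^*/s$. Since $\bar\gamma>2(s-1)/D$, our estimator is polynomially more accurate whenever $d>d^*/s$.
\end{remark}

\section{Conclusion}
With a continuous instrument, the precision available for the set of best linear approximations is governed by the shape of the optimum over the instrument. We have found that precision, up to logarithms, from the unrestricted case to the nondegenerate one. The researcher need not know which case holds, since one confidence set is valid in all of them and rate optimal in each.

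\appendix

\section{Notation}
We write $A\lesssim A'$ if $A$ is at most a constant times $A'$ for large $n$. The constant may depend on $(s,d,k,c,L,\alpha)$. We write $A\lessapprox A'$ if $A\lesssim(\log n)^CA'$, where $C$ depends only on $(s,d,k)$. Throughout, $u=h^{s-1}$ and $h\asymp n^{-1/D}$.

For a factor $\epsilon_i$, let $\nu_i$ be the order of the derivative it involves, with $\nu_i=0$ for $f-\tilde f$. Put $s_i=s-\nu_i$, so that $s_i\ge s-r>0$. For a set $I$ of factors put $s(I)=\sum_{i\in I}s_i$. A monomial is \emph{admissible} if either
\begin{enumerate}
\item[(i)] all $\nu_i\le2$, and at least two factors have $\nu_i\le1$; or
\item[(ii)] exactly one $\nu_i$ equals $3$, and at least three factors have $\nu_i\le1$.
\end{enumerate}
We use two inequalities that follow from $d<D$ and the definitions:
\begin{equation}\label{eq:gam}
2(s-1)<D\bar\gamma\le(s-1)\min\{s,4\}.
\end{equation}

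\section{Proof of the Results}

\subsection{Proof of Theorem \ref{thm:limit}}
Let $\mathcal E$ be the event in Lemma \ref{lem:pilot}. We argue for $\ell=0$; the case $\ell=1$ is symmetric. Define
\begin{equation}\label{eq:target}
\theta^\circ(x)=\begin{cases}\max_{|v-\tilde v(x)|\le h}m(x,v),&x\in\mathcal R,\\ m(x,\tilde v(x)),&x\notin\mathcal R.\end{cases}
\end{equation}
Let $\sigma^\circ$ be \eqref{eq:sigma} with $\theta_\ell^\circ$ in place of $\theta_\ell$ and $\E_0$ in place of $\E$.

\medskip\noindent\textbf{Step 1.} (Part (b).) We have $m(x,\tilde v)\le\theta^\circ\le\theta$, and symmetrically for $\ell=1$. Hence $\sigma^\circ\ge\sigma$. Let $v^*$ be a point of $V(x)$ nearest to $\tilde v$. Because $\tilde v$ maximizes $\tilde m$, Lemma \ref{lem:pilot} gives
\[
\theta(x)-m(x,\tilde v)\le(m-\tilde m)(x,v^*)-(m-\tilde m)(x,\tilde v)\lessapprox\min\{h^s,\ u\,|v^*-\tilde v|\}.
\]
The first bound proves the claim for $\PP$. The second, combined with \ref{c3}, gives $|v^*-\tilde v|\lessapprox u^{1/(\kappa-1)}$. Hence $\theta-\theta^\circ\lessapprox u^{\kappa/(\kappa-1)}$ on $\PP_\kappa$.

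Under \ref{c4} we have $|v^*-\tilde v|\lessapprox u$, so $|v^*-\tilde v|\le h$ for large $n$. Differentiating $G(m(x,v),x,v)=0$ twice at the critical point $v^*$ gives
\[
\nabla_v^2G=|\partial_tG|\,\nabla_v^2m\preceq-(2c^2/k)I\qquad\text{at }(\theta(x),x,v^*).
\]
By H\"older continuity of $\nabla_v^2G$ and Lemma \ref{lem:pilot}, every $x$ lies in $\mathcal R$. Thus $\theta^\circ=\theta$.

\medskip\noindent\textbf{Step 2.} (Part (a).) By Lemmas \ref{lem:expand} and \ref{lem:mono}, uniformly in $x$,
\[
\Big|f\theta^\circ-f\tilde t+\frac{\tilde f}{\tilde a_t}a_0-\sum\mu\,\epsilon_1\cdots\epsilon_j\Big|\lessapprox n^{-\bar\gamma},
\]
where the sum is over the correction monomials. For bounded $w$,
\[
\E_0[w\hat\phi]=\int w(x)\Big\{f\tilde t-\frac{\tilde f}{\tilde a_t}\int K_b(\tilde v,v)\,G(\tilde t,x,v)\,dv\Big\}dx .
\]
The inner integral is $a_0+O(b^s)$ by \eqref{eq:approx}. Lemma \ref{lem:multi} bounds $\hat I(w)-I(w)$ for each of the finitely many monomials, uniformly over $w=\hat z_q^\pm$. Hence $\hat\Psi(w)-\E_0[w\theta^\circ]$ equals $(\EN-\E_0)[w\hat\phi]+O(b^s)$ plus a remainder with the bound stated for $R$. Finally, replacing $\hat z_q$ by $z_q$ in $\E_0[\hat z_q^\pm\theta^\circ]$ costs $O(n^{-1/2}\log n)$.

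\medskip\noindent\textbf{Step 3.} (Part (c).) Let $F$ be a large constant times $b^{k/2}(1+|\hat\phi_0|+|\hat\phi_1|)$. The kernel $K_b(\tilde v,\cdot)$ is $O(b^{-k})$, is supported on a cube of side $b$, and integrates to one. Therefore
\begin{equation}\label{eq:env}
|g_q|\le F,\quad|g_q-g_{q'}|\le F|q-q'|,\quad\E_0F^2\lesssim1,\quad F\lesssim b^{-k/2}=o(\sqrt N),\quad|\E_0g_q|\lesssim b^{k/2}.
\end{equation}
Cauchy--Schwarz gives $\int K_b(\tilde v,v)^2dv\ge b^{-k}$. At each $x$ at most one of $\hat z_q^+,\hat z_q^-$ is nonzero, and $\tilde f/|\tilde a_t|\gtrsim1$. By \ref{c2}, the variance of $g_q$ is therefore at least $\E_0\var(g_q\mid x,v)\gtrsim\int\hat z_q^2\,dx\gtrsim1$.

Take any sequence of laws in $\PP$ and of realizations of fold 0 in $\mathcal E$. By \eqref{eq:env}, the covariance functions are uniformly bounded and Lipschitz. Each subsequence thus has a further subsequence along which they converge uniformly. Along it, Lindeberg's theorem gives finite-dimensional convergence of $\GN g$, and Lemma \ref{lem:max} gives asymptotic equicontinuity. So $\GN g$ converges weakly to a centered continuous Gaussian process $Z$ whose variances are bounded away from zero. The same is true of $Z_n$.

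Given the data, $Z^*$ is centered Gaussian with covariance $\EN[g_qg_{q'}]$. This converges in probability to the covariance of $Z$, because $\E_0F^4/N\to0$ and $\E_0g_q\to0$. The increments of $Z^*$ have standard deviation at most $(\EN F^2)^{1/2}|q-q'|$, and $\EN F^2=O_P(1)$. By Lemma \ref{lem:max}, $Z^*$ converges weakly to $Z$ in probability. The sequence was arbitrary, so the conclusion is uniform. \qed

\subsection{Proof of Theorem \ref{thm:cs} and the Upper Bounds in Theorem \ref{thm:rate}}

\noindent\textbf{Step 1.} (Risk.) By \eqref{eq:env} and Lemma \ref{lem:max}, $\E_0\|\GN g\|\lesssim1$. With $b\asymp n^{-1/(2s+k)}$, both $(Nb^k)^{-1/2}$ and $b^s$ are of order $n^{-\gamma_1}$. Since $\sigma$ is bounded, truncation does not increase the loss, and $\mathcal E^c$ contributes $O(n^{-1}\log n)$. Theorem \ref{thm:limit} bounds the risk by a constant times
\[
n^{-\gamma_1}+n^{-\bar\gamma}(\log n)^{C_0}+\sup_{\mathcal E}\|\sigma^\circ-\sigma\| .
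\]
By \eqref{eq:gam}, $\bar\gamma$ exceeds both $s/D$ and $\kappa(s-1)/((\kappa-1)D)$. Also $s/D<\gamma_1$. Part (b) now gives the upper bounds, with no logarithm in the oracle regime.

\medskip\noindent\textbf{Step 2.} (Coverage.) With the undersmoothed $b$, we have $(Nb^k)^{1/2}(b^s+n^{-1/2}\log n)\to0$. By Markov's inequality, $\|R\|\le\rho_n$ with probability tending to one. Since $\sigma\le\sigma^\circ$, with probability tending to one,
\begin{equation}\label{eq:cover}
(Nb^k)^{1/2}\sup_q\{\sigma(q)-\hat\sigma(q)-\rho_n\}\le\sup_q(-\GN g_q)+o_P(1).
\end{equation}
The event $B\subseteq CS_n$ occurs exactly when the left side is at most $\hat c$.

Pass to a subsequence as in Step 3 above. The variables $\sup_qZ$ and $\sup_q(-Z)$ have the same law. This law is continuous, as is the law of the supremum of any continuous Gaussian process on a compact set with variances bounded away from zero (Chernozhukov, Chetverikov and Kato, 2014). Hence, for each small $\varepsilon>0$, $\hat c$ lies between its $(1-\tau-\varepsilon)$- and $(1-\tau+\varepsilon)$-quantiles with probability tending to one. The right side of \eqref{eq:cover} is thus at most $\hat c$ with probability tending to $1-\tau$. This proves coverage.

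In the oracle regime, $\rho_n$, $\|R\|$ and $\|\sigma^\circ-\sigma\|$ are all $o_P((Nb^k)^{-1/2})$. Then \eqref{eq:cover} is an equality, and coverage is exact.

\medskip\noindent\textbf{Step 3.} (Width.) We have $CS_n\subseteq B^\varepsilon$ for $\varepsilon=\|\hat\sigma-\sigma\|+(Nb^k)^{-1/2}|\hat c|+\rho_n$. Here $\hat c=O_P(1)$ and $(Nb^k)^{-1/2}\lessapprox n^{-\gamma_1}$. Bound $\|\hat\sigma-\sigma\|$ as in Step 1, and apply Markov's inequality. \qed

\subsection{Proof of Theorem \ref{thm:cslower} and the Lower Bounds in Theorem \ref{thm:rate}}\label{sec:lower}

\noindent\textbf{Step 1.} (A submodel.) Let $(x,v)$ be uniform, and let $v^\circ$ be the center of $[0,1]^k$. Put
\[
m_1=\frac34+\frac{|v-v^\circ|^2}{16(k+1)},\qquad m_0=\frac14+\frac{M(x,v)}{8(k+1)},
\]
where $|M|\le k+1$ is chosen below. The conditional law of $(y_0,y_1)$ is as follows.
\begin{itemize}
\item For the mean, it puts masses $1-m_1$, $m_1-m_0$ and $m_0$ on $(0,0)$, $(0,1)$ and $(1,1)$. Put $\varpi=1$.
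\item For the quantile, put $\varpi=\min\{\alpha,1-\alpha\}/2$. With probability $\varpi$, $y_0=y_1$ is uniform on $[0,1]$. The points $(-1,-1)$, $(-1,2)$ and $(2,2)$ have masses $\alpha-\varpi m_1$, $\varpi(m_1-m_0)$ and $1-\alpha-\varpi(1-m_0)$.
\end{itemize}
In both cases $y_0\le y_1$ and $G_\ell=\varpi(m_\ell-t)$. The law is in $\PP$ if $M$ has bounded H\"older norm. It is in $\PP_\kappa$ or $\Preg$ if $M$ also has the corresponding growth, with a constant that does not depend on $n$.

A change in $M$ moves mass linearly between two atoms whose masses are bounded away from zero. So the likelihood ratio of $M+M'$ to $M$ for one observation is $1+M'(x,v)U$, where $U$ is bounded and has conditional mean zero under $M$.

\medskip\noindent\textbf{Step 2.} (Reduction.) For $q_0=-\E z/|\E z|$ we have $z_{q_0}=-1/|\E z|$. Hence $\sigma(q_0)=-\E[\theta_0]/|\E z|$, a fixed decreasing affine function of
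\[
T=\int\max_vM(x,v)\,dx .
\]
Call a sequence $\varepsilon_n$ a \emph{separation} for $\QQ$ if the following holds for each $\varepsilon>0$, some $c_\varepsilon>0$ and all large $n$. There are two priors on the submodel within $\QQ$ whose mixture laws for the sample are within total variation $\varepsilon$. There is a number $T_0$ such that $T\le T_0$ with probability at least $1-\varepsilon$ under the first prior, and $T\ge T_0+c_\varepsilon\varepsilon_n$ with probability at least $1-\varepsilon$ under the second.

Thresholding an estimator of $\sigma(q_0)$ gives a test between the mixtures. A separation therefore implies that the minimax risk is $\gtrsim\varepsilon_n$.

For a confidence set, let $\sigma_0$ be the value of $\sigma(q_0)$ at $T_0$. The event $\sup_{\beta\in\mathcal C_n}q_0'\beta\ge\sigma_0$ has probability at least $1-\tau-\varepsilon-o(1)$ under the first mixture. It thus has probability at least $1-\tau-2\varepsilon-o(1)$ under the second. There $\mathcal C_n$ reaches beyond $B$ by a multiple of $c_\varepsilon\varepsilon_n$, with probability at least $1-\tau-3\varepsilon-o(1)$. Dividing $\varepsilon_n$ by $\log n$ and letting $\varepsilon\downarrow0$ gives Theorem \ref{thm:cslower}. It remains to construct separations.

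Let $1/\eta$ be a large integer. Let $\chi:\mathbb R^k\to[0,1]$ be smooth, equal to one on the ball of radius $1/2$, and zero outside the unit ball. Let $\varphi:[0,1]^d\to[0,1]$ be smooth, zero near the boundary, and equal to one on a set of measure at least $3/4$. Split $[0,1]^d$ into $\eta^{-d}$ cubes, and let $\varphi_i$ be $\varphi$ rescaled to cube $i$. Put $\vartheta(x)=\sum_i\vartheta_i\varphi_i(x)$ with $|\vartheta_i|\le1$. In this proof $u$ denotes $\eta^{s-1}$.

Each perturbation below that involves $\chi$ has bounded H\"older norm and size $O(\eta^s)$. It has second derivatives $O(\eta^{s-2})$, and it is supported on a ball of radius $\eta$ in $v$.

\medskip\noindent\textbf{Step 3.} (The exponent $\gamma_1$.) Compare $M^\circ=-|v-v^\circ|^2/2$ with $M^\circ+\eta^s\chi((v-v^\circ)/\eta)$. Both are uniformly strongly concave with maximizer $v^\circ$, so both laws are in $\Preg$. The values of $T$ differ by $\eta^s$. The Kullback--Leibler divergence between the samples is $O(n\eta^{2s+k})$. Taking $\eta$ to be a small multiple of $n^{-1/(2s+k)}$ gives the separation $n^{-\gamma_1}$ for $\Preg$, and hence for every class.

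\medskip\noindent\textbf{Step 4.} (The exponent $\gamma_2$.) Put $\zeta=v_1-1/2$ and
\begin{equation}\label{eq:tilt}
M=M^\circ+u\,\vartheta(x)\,\zeta\,\chi((v-v^\circ)/\eta).
\end{equation}
Its Hessian in $v$ is $-I+o(1)$. Since $u=o(\eta)$, it has a critical point at $\zeta=u\vartheta(x)$, where $\chi=1$. So the law is in $\Preg$, and $\max_vM=u^2\vartheta(x)^2/2$.

Compare $\vartheta=0$, for which $T=0$, with independent uniform signs $\vartheta_i$, for which $T=\frac12u^2\int\varphi^2$. Let $\vartheta'$ be an independent copy of the signs. By Step 1, for some $0\le A\lesssim\eta^D$, one plus the chi-squared divergence equals
\[
\E\Big(1+A\sum_i\vartheta_i\vartheta_i'\Big)^n\le\cosh(nA)^{\eta^{-d}}\le\exp\big(n^2A^2\eta^{-d}/2\big).
\]
This is close to one when $\eta$ is a small multiple of $n^{-2/(2D-d)}$. Then $u^2\asymp n^{-\gamma_2}$ is a separation for $\Preg$.

\medskip\noindent\textbf{Step 5.} (Moment matching.) From now on $\eta\asymp n^{-1/D}$ and $J=\lceil\log n\rceil$. Suppose that $M$ is a fixed function plus $\vartheta(x)$ times a function of $v$ that is $O(\eta^s)$ and is supported on a ball of radius $\eta$. Then $T=\eta^d\sum_i\Gamma(\vartheta_i)$ for a continuous function $\Gamma$ on $[-1,1]$. Let $E_J(\Gamma)$ be the error of its best uniform approximation by polynomials of degree at most $J$. We claim that
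\begin{equation}\label{eq:match}
E_J(\Gamma)\ \text{ is a separation whenever }\ \eta^{d/2}\|\Gamma\|_\infty=o(E_J(\Gamma)).
\end{equation}

By the Hahn--Banach theorem and the Jordan decomposition, there are two probability measures on $[-1,1]$ that have the same moments up to order $J$ and whose means of $\Gamma$ differ by $2E_J(\Gamma)$. Draw the $\vartheta_i$ independently from one or the other. Chebyshev's inequality separates the values of $T$.

Given the design points, each mixture is a product over cubes. In cube $i$, the likelihood ratio to $\vartheta_i=0$ is $\prod_o(1+\vartheta_iU_o)$, where $o$ runs over the observations in the cube. Under $\vartheta_i=0$ the $U_o$ are conditionally independent and centered, and $\E[U_o^21\{x_o\in\text{cube }i\}]\lesssim\eta^D$.

Expand the product over sets of observations. In the difference between the two mixtures, the terms with at most $J$ observations cancel. The other terms are orthogonal, with coefficients at most $2$ in absolute value. The expected squared $L^2$ norm of the difference is therefore at most $4\sum_{j>J}(C'n\eta^D)^j/j!$ for a constant $C'$. Since $n\eta^D\lesssim1$, this is smaller than every power of $1/n$. Total variation is subadditive over the $\eta^{-d}\le n$ cubes, so it tends to zero. This proves \eqref{eq:match}.

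\medskip\noindent\textbf{Step 6.} (The exponent $\gamma_3$.) This bound is needed only when $\gamma_3\le\min\{\gamma_1,\gamma_2\}$. The inequality $\gamma_3\le\gamma_2$ gives $(s-2)D\le sd/2$. Hence
\begin{equation}\label{eq:dim}
(s-1)(s-2)\le\gamma_3d/2<d/2 .
\end{equation}
Put $\beta=u/J$, and add $\beta^s\cos(\pi\zeta/\beta)$ to \eqref{eq:tilt}. This term has bounded H\"older norm and second derivative $o(1)$. So the law is still in $\Preg$, and the maximizer is within $O(u)$ of $v^\circ$. Thus $\max_vM=g(u\vartheta(x))$, where
\[
g(\lambda)=\max_\zeta\{-\zeta^2/2+\lambda\zeta+\beta^s\cos(\pi\zeta/\beta)\}.
\]
Clearly $|g(\lambda)-\lambda^2/2|\le\beta^s$. For an integer $j$ and $\lambda=j\beta$, the strictly concave maximand has a critical point at $\zeta=j\beta$. So $g(j\beta)=(j\beta)^2/2+(-1)^j\beta^s$.

Here $\Gamma(\vartheta)=\int g(u\vartheta\varphi(x))\,dx$. Because $\varphi=1$ on a set of measure at least $3/4$,
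\[
(-1)^j\Big\{\Gamma(j/J)-\tfrac12u^2(j/J)^2\textstyle\int\varphi^2\Big\}\ge\beta^s/2\qquad(j=-J,\dots,J).
\]
A polynomial of degree $J$ cannot alternate in sign at $2J+1$ points, so $E_J(\Gamma)\ge\beta^s/2$. Also $\|\Gamma\|_\infty\lesssim u^2$, and \eqref{eq:dim} gives $\eta^{d/2}u^2=o(\beta^s)$. By \eqref{eq:match}, $\beta^s\asymp n^{-\gamma_3}(\log n)^{-s}$ is a separation for $\Preg$.

\medskip\noindent\textbf{Step 7.} (The classes $\PP$ and $\PP_\kappa$.) We first show that, for $1\le\pi_0\le2$,
\begin{equation}\label{eq:power}
E_J\big((\vartheta^+)^{\pi_0}\big)\ge J^{-12}/256 .
\end{equation}
The best polynomial is bounded by $2$, so by Markov's inequality for polynomials its third derivative is bounded by $2J^6$. The third difference of $(\vartheta^+)^{\pi_0}$ at the points $-2\varepsilon,-\varepsilon,0,\varepsilon$ equals $\varepsilon^{\pi_0}\ge\varepsilon^2$. Hence $\varepsilon^2\le8E_J+2J^6\varepsilon^3$. Take $\varepsilon=1/(4J^6)$.

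For $\PP$, let $M=\eta^s\vartheta(x)\chi((v-v^\circ)/\eta)$. Then $\Gamma$ is a constant times $\eta^s\vartheta^+$. By \eqref{eq:match} and \eqref{eq:power}, $n^{-s/D}(\log n)^{-12}$ is a separation.

For $\PP_\kappa$, let $v^\dagger=(0,\frac12,\dots,\frac12)$ and
\[
M=-v_1^\kappa-\sum_{j\ge2}(v_j-\tfrac12)^2+u\,\vartheta(x)\,v_1\,\chi((v-v^\dagger)/\eta).
\]
First replace $\chi$ by one. The maximizer $v^*$ then has $v_1^*=(u\vartheta^+/\kappa)^{1/(\kappa-1)}$, which is $o(\eta)$ because $s>\kappa$. Its other coordinates equal $1/2$. The inequality $|v_1^{\kappa-1}-(v_1^*)^{\kappa-1}|\ge|v_1-v_1^*|^{\kappa-1}$ shows that the function falls by at least a constant times $|v-v^*|^\kappa$.

Restoring $\chi$ changes the function only where $|v-v^\dagger|\ge\eta/2$. There the change is at most $u|v-v^\dagger|\lesssim\eta^{s-\kappa}|v-v^*|^\kappa$. So the maximizer and the order of growth are unchanged, and the law is in $\PP_\kappa$. Now $\Gamma$ is a constant times $(u\vartheta^+)^{\kappa/(\kappa-1)}$. By \eqref{eq:match} and \eqref{eq:power}, $u^{\kappa/(\kappa-1)}(\log n)^{-12}$ is a separation. Together with Step 3, this completes both theorems.

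\medskip\noindent\textbf{Step 8.} (Comment \ref{rem:rule}.) Use \eqref{eq:tilt} with $\eta\asymp n^{-1/D}$ and $\vartheta_i=\pm1$. Changing one sign gives a Kullback--Leibler divergence of order $n\eta^D\lesssim1$. It moves the maximizer by $2u$ on three quarters of the cube. The regret at $x$ is at least a constant times the squared distance to the maximizer. Assouad's lemma (Tsybakov, 2009, Chapter 2) bounds the worst-case expected regret below by a multiple of $u^2$. \qed

\subsection{Main Lemmas for the Proof of Theorem \ref{thm:limit}}
The projection reproduces polynomials of degree $r$ on each cube. Taylor's theorem and scaling therefore give, for $|\nu|\le r$,
\begin{equation}\label{eq:approx}
\|\partial^\nu(G-\Pi_lG)\|_\infty\lesssim2^{-l(s-|\nu|)},\qquad
\Big|\int\partial_\xi^\nu\Pi_l(\xi,(t,x,v))\psi(y,t)\,dt\Big|\lesssim2^{l(d+k+|\nu|)}.
\end{equation}
The integral vanishes unless $(x,v)$ lies in a cube of side $2^{-l}$ determined by $\xi$. Its second moment is thus $O(2^{l(d+k+2|\nu|)})$. The projections in $x$ alone and in $v$ alone satisfy the first bound too. The kernel in $x$ alone has second moment $O(2^{ld})$.

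\begin{lemma}[Pilot]\label{lem:pilot}
For large $n$, with probability at least $1-1/n$,
\[
\|\partial^\nu(\tilde G_\ell-G_\ell)\|_\infty\le h^{s-|\nu|}\log n\ \ (|\nu|\le r),\qquad\|\tilde f-f\|_\infty\le h^s\log n,\qquad\|\hat\Sigma-\Sigma\|\le n^{-1/2}\log n .
\]
On this event $\tilde m$ is well defined, $\|\tilde m-m\|_\infty\lessapprox h^s$, and $\|\nabla_v(\tilde m-m)\|_\infty\lessapprox u$.
\end{lemma}

\begin{proof}
Write $P_Q$ in a polynomial basis rescaled to $Q$. Each coefficient is an average of independent terms whose size and variance are $O(h^{-d-k})$, and $nh^{d+k}\asymp h^{-2s}$. By Bernstein's inequality and a union bound, all coefficients are within $O(h^s\sqrt{\log n})$ of their means with probability $1-O(n^{-2})$.

The mean of $P_Q$ is within $O(h^s)$ on $Q$ of the Taylor polynomial of $G$ at the center of $Q$. Hence $|\partial^\nu(P_Q-G)|\lesssim h^{s-|\nu|}\sqrt{\log n}$ on the support of $\chi_Q$. Apply Leibniz's rule to $\tilde G-G=\sum_Q\chi_Q(P_Q-G)$.

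The bound for $\tilde f$ is proved in the same way. The bound for $\hat\Sigma$ follows from Hoeffding's inequality, since $f\ge c$ bounds the eigenvalues of $\E[zz']$ away from zero. The last claims follow from $\partial_tG\le-c$ and $\nabla_vm=-\nabla_vG/\partial_tG$, together with the same formula for $\tilde m$.
\end{proof}

\begin{lemma}[Local Expansion]\label{lem:expand}
On $\mathcal E$, uniformly in $x$, $|\theta^\circ-\tilde t-\delta_1-\delta_2-\delta_3|\lessapprox u^{\min\{s,4\}}\lesssim n^{-\bar\gamma}$.
\end{lemma}

\begin{proof}
We have $\tilde a_0=0$. On $\mathcal R$ the maximizer $\tilde v$ is interior, so also $\tilde a_v=0$. Hence $|a_0|\lessapprox h^s$, and on $\mathcal R$ we have $|a_v|\lessapprox u$ and $\|a_{vv}^{-1}\|\lessapprox1$. It follows that $|\delta_v|\lessapprox u$ and $|\delta_j|\lessapprox u^j$ for $j=1,2,3$.

Put $t^*=\tilde t+\delta_1+\delta_2+\delta_3$. By Taylor's theorem, up to an error $\lessapprox u^{\min\{s,4\}}$, the value $G(t^*,x,\tilde v+\delta_v)$ equals
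\[
\{a_0+a_t\delta_1\}+\{a_t\delta_2+a_v'\delta_v+\tfrac12A_2[\delta,\delta]\}+\{a_t\delta_3+\delta_2(a_{tt}\delta_1+a_{tv}'\delta_v)+\tfrac16A_3[\delta,\delta,\delta]\}.
\]
Each brace vanishes by \eqref{eq:delta}. For $x\notin\mathcal R$ we have $\delta_v=0$, and the claim follows from $\partial_tG\le-c$.

For $x\in\mathcal R$, the identity $a_v+a_{tv}\delta_1+a_{vv}\delta_v=0$ gives
\[
|\nabla_vG(t^*,x,\tilde v+\delta_v)|\lessapprox u^{\min\{s-1,2\}}.
\]
The ball $|v-\tilde v|\le h$ contains $\tilde v+\delta_v$. On it $\nabla_v^2G(t^*,x,v)\preceq-I/(2\log n)$, by H\"older continuity and Lemma \ref{lem:pilot}. So the maximum of $G(t^*,x,\cdot)$ over the ball exceeds its value at $\tilde v+\delta_v$ by an amount $\lessapprox u^{2\min\{s-1,2\}}\le u^{\min\{s,4\}}$.

The function $t\mapsto\max_{|v-\tilde v|\le h}G(t,x,v)$ decreases at rate at least $c$, and it vanishes at $\theta^\circ(x)$. This proves the first bound. The second is \eqref{eq:gam}.
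\end{proof}

\begin{lemma}[Structure of the Corrections]\label{lem:mono}
On $\mathcal E$, each correction monomial is admissible and has $|\mu|\lessapprox1$. Up to an error $\lessapprox n^{-\bar\gamma}$, the function $f\cdot(\delta_1+\delta_2+\delta_3)$ equals $-\tilde fa_0/\tilde a_t$ plus the sum of the correction monomials.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, $\delta_j$ is a homogeneous polynomial of degree $j$ in $(a_0,a_v)$ on $\mathcal R$, and in $a_0$ alone off $\mathcal R$. These variables vanish at $\tilde a$. The coefficient of $\delta_1$ depends only on $a_t$. The coefficients of $\delta_2$ depend only on derivatives of order at most two. Those of $\delta_3$ are, in addition, affine in $A_3$. Thus the Taylor series has no constant term, its linear term is $-\tilde fa_0/\tilde a_t$, and all its other monomials are admissible.

On the segment from $\tilde a$ to $a$ we have $|a_t|\ge c/2$, and on $\mathcal R$ also $a_{vv}\preceq-I/(2\log n)$. So the derivatives of any fixed order of $f\cdot(\delta_1+\delta_2+\delta_3)$ are $\lessapprox1$ there. Each factor satisfies $|\epsilon_i|\lessapprox h^{s_i}\le h^{s-r}$. At a sufficiently high order, depending only on $(s,d,k)$, the Taylor remainder is therefore $\lessapprox1/n$.

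An admissible monomial of degree $j$ has $\sum_is_i\ge j(s-2)+2$. For $j\ge5$ it is thus $\lessapprox h^{5s-8}$. Finally, $5s-8\ge(s-1)\min\{s,4\}$ for all $s\ge2$, and \eqref{eq:gam} applies.
\end{proof}

\begin{lemma}[Multilinear Estimators]\label{lem:multi}
On $\mathcal E$, for each correction monomial and either sign, $\E_0\sup_q|\hat I(\hat z_q^\pm)-I(\hat z_q^\pm)|\lessapprox n^{-\bar\gamma}$.
\end{lemma}

\begin{proof}
Put $\Delta_{il}=\E_0\hat\Delta_{il}$, $w_q=\hat z_q^\pm$ and $S(\mathbf l)=\sum_is_il_i$. By \eqref{eq:approx} and Lemma \ref{lem:pilot}, $\epsilon_i=\sum_{l\ge l_0}\Delta_{il}$, and
\begin{equation}\label{eq:pieces}
|\Delta_{il}(x)|\lessapprox2^{-ls_i},\qquad\E_0\hat\Delta_{il}(x)^2\lessapprox2^{-2ls_i}+2^{l(d+k+2\nu_i)}/n\lesssim2^{-2ls_i+D(l-l_0)}.
\end{equation}
A vector $\mathbf l$ that is omitted from $\hat I$ therefore contributes an error $\lessapprox2^{-S(\mathbf l)}$.

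\medskip\noindent\textbf{Step 1.} We show that a retained $\mathbf l$ contributes an expected error $\lessapprox2^{-S(\mathbf l)+\Lambda(\mathbf l)/2}$. Relabel so that $l_1\le\dots\le l_j$, and write
\[
\prod_i\hat\Delta_{il_i}-\prod_i\Delta_{il_i}=\sum_{i=1}^jY_i\,(\hat\Delta_{il_i}-\Delta_{il_i}),\qquad Y_i=\prod_{o<i}\hat\Delta_{ol_o}\prod_{o>i}\Delta_{ol_o}.
\]
Condition on all folds except the one used for factor $i$. Then $\hat\Delta_{il_i}(x)-\Delta_{il_i}(x)$ is a centered average of independent copies of a variable $U(x,W)$. This variable has second moment $O(2^{l_i(d+k+2\nu_i)})$. For given $W$, it vanishes unless $x$ lies in one cube of side $2^{1-l_i}$.

Hence $\int w_q\mu Y_i(\hat\Delta_{il_i}-\Delta_{il_i})\,dx$ is a centered average of the variables $\int w_q\mu Y_iU\,dx$. Their size and their Lipschitz constant in $q$ are bounded by some $F\lessapprox\int|Y_iU|\,dx$. By Cauchy--Schwarz on the cube, $F^2\lessapprox2^{-l_id}\int Y_i^2U^2dx$. Apply Lemma \ref{lem:max}, and then take expectations over the other folds, using their independence and \eqref{eq:pieces}. The expected supremum over $q$ is
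\[
\lessapprox\Big(\frac{2^{l_i(k+2\nu_i)}}{n}\int\E_0Y_i^2\,dx\Big)^{1/2}\lessapprox2^{-S(\mathbf l)+\Lambda_i/2},\qquad\Lambda_i=D\sum_{o\le i}(l_o-l_0)-dl_i .
\]
For $i<j$ we have $D(l_j-l_0)\ge d(l_j-l_i)$. So $\Lambda_i\le\Lambda_j=\Lambda(\mathbf l)$.

\medskip\noindent\textbf{Step 2.} We show that $S(\mathbf l)\ge l_0D\bar\gamma$ for every real vector $\mathbf l$ with all $l_i\ge l_0$ and $\Lambda(\mathbf l)\ge0$. Put $\lambda=d/D$. Write $l_i/l_0=1+\sum_Ic_I1\{i\in I\}$, where $c_I\ge0$ and $I$ runs over a nested family of nonempty sets. Then $\max_il_i/l_0=1+\sum_Ic_I$. The condition $\Lambda\ge0$ becomes $\sum_Ic_I(|I|-\lambda)\ge\lambda$. Consequently
\[
\frac{S(\mathbf l)}{l_0}=\sum_is_i+\sum_Ic_Is(I)\ge\sum_is_i+\min_{I\ne\emptyset}\frac{\lambda s(I)}{|I|-\lambda}=\min_{I\ne\emptyset}\Big\{\frac{s(I)}{1-\lambda/|I|}+s(I^c)\Big\}.
\]
Lemma \ref{lem:exp} bounds the last expression below by $D\bar\gamma$.

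\medskip\noindent\textbf{Step 3.} If $\mathbf l$ is retained, raise a largest coordinate until $\Lambda=0$. This increases $\Lambda$ at rate $2s+k$ and $S$ at rate at most $s$, so $S-\Lambda/2$ does not increase. By Step 2, $S(\mathbf l)-\Lambda(\mathbf l)/2\ge l_0D\bar\gamma$. Thus every $\mathbf l$, retained or omitted, contributes an amount $\lessapprox2^{-l_0D\bar\gamma}\asymp n^{-\bar\gamma}$.

For fixed $C'$, there are $O((\log n)^4)$ vectors with $\max_il_i\le C'l_0$. If $C'$ is large, all other vectors are omitted. Their total contribution is $\lessapprox2^{-C'l_0(s-r)}\lesssim1/n$.
\end{proof}

\begin{lemma}[Exponent Inequality]\label{lem:exp}
Let $\lambda=d/D$. For an admissible monomial and a set $I$ of $j\ge1$ of its factors, put $\varrho=(1-\lambda/j)^{-1}$. Then $\varrho\,s(I)+s(I^c)\ge D\bar\gamma$.
\end{lemma}

\begin{proof}
Put $\omega=s-1>1$, so that $D\gamma_2=2\omega/(1-\lambda/2)$ and $D\gamma_3=\omega(\omega+1)$. Mark two factors with $\nu_i\le1$ in case (i), and three in case (ii). Let $n_0$ be the number of marked factors outside $I$. A marked factor has $s_i\ge\omega$. Every other factor has $s_i\ge\omega-1$, except for one with $s_i=\omega-2$ in case (ii). In both cases,
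\[
s(I)+n_0\ge j(\omega-1)+2,\qquad s(I^c)\ge n_0\omega .
\]
Let $X=\varrho s(I)+s(I^c)$.

If $\varrho\ge\omega$, then $X\ge\omega(s(I)+n_0)\ge\omega(\omega+1)=D\gamma_3$.

If $\varrho<\omega$ and $j=1$, then $n_0\ge1$. By convexity of $\lambda\mapsto1/(1-\lambda)$,
\[
X\ge\varrho(s(I)+n_0-1)+\omega\ge\frac{\omega}{1-\lambda}+\omega\ge\frac{2\omega}{1-\lambda/2}=D\gamma_2 .
\]

If $\varrho<\omega$ and $j\ge2$, then $X/\varrho\ge j(\omega-1)+2$. Put $\bar\omega=\min\{\omega,3\}$. We have $D\bar\gamma\le\omega(\bar\omega+1)$ by \eqref{eq:gam}, and $D\bar\gamma(1-\lambda/2)\le2\omega$. Since $1/\varrho=(1-2/j)+(2/j)(1-\lambda/2)$,
\[
\frac{X-D\bar\gamma}{\varrho}\ge j(\omega-1)+2-\Big(1-\frac2j\Big)\omega(\bar\omega+1)-\frac{4\omega}{j}=(j-2)\Big\{\omega-1-\frac{\omega(\bar\omega-1)}{j}\Big\}.
\]
This is zero for $j=2$. It is nonnegative for $j\ge3$, because $\omega(\bar\omega-1)\le3(\omega-1)$.
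\end{proof}

\subsection{An Auxiliary Maximal Inequality}

\begin{lemma}\label{lem:max}
Suppose $|g_q|\le F$ and $|g_q-g_{q'}|\le F|q-q'|$ for $q,q'\in\mathcal S^d$. Let $\mathbb G$ be the empirical process of an independent and identically distributed sample. For $0<\varepsilon\le2$,
\[
\E\sup_q|\mathbb Gg_q|\lesssim\|F\|_2,\qquad\E\sup_{|q-q'|\le\varepsilon}|\mathbb G(g_q-g_{q'})|\lesssim\|F\|_2\int_0^\varepsilon\sqrt{\log(6/t)}\,dt .
\]
The second bound also holds for a separable centered Gaussian process whose increments have standard deviation at most $\|F\|_2|q-q'|$.
\end{lemma}

\begin{proof}
After symmetrization, the process is conditionally sub-Gaussian for the metric $|q-q'|$ multiplied by the empirical $L^2$ norm of $F$. The sphere is covered by $(6/t)^{d+1}$ balls of radius $t\le2$. Apply Dudley's entropy bound and Jensen's inequality; see Lemma 2.3.1 and Corollary 2.2.8 of van der Vaart and Wellner (1996). The Gaussian case needs only the entropy bound.
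\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\hspace{0pt}Beresteanu, A., and F. Molinari (2008): ``Asymptotic properties for a class of partially identified models,'' \emph{Econometrica}, 76, 763--814.

Bickel, P., and Y. Ritov (1988): ``Estimating integrated squared density derivatives: sharp best order of convergence estimates,'' \emph{Sankhy\=a A}, 50, 381--393.

Birg\'e, L., and P. Massart (1995): ``Estimation of integral functionals of a density,'' \emph{Annals of Statistics}, 23, 11--29.

Bontemps, C., T. Magnac, and E. Maurin (2012): ``Set identified linear models,'' \emph{Econometrica}, 80, 1129--1155.

Cai, T., and M. Low (2011): ``Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional,'' \emph{Annals of Statistics}, 39, 1012--1041.

Chandrasekhar, A., V. Chernozhukov, F. Molinari, and P. Schrimpf (2012): ``Inference for best linear approximations to set identified functions,'' arXiv:1212.5627.

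Chen, X., Z. Chen, and W. Y. Gao (2025): ``Inference on welfare and value functionals under optimal treatment assignment,'' arXiv:2510.25607.

Chen, X., and W. Y. Gao (2025): ``Thin sets are not equally thin: minimax learning of submanifold integrals,'' arXiv:2507.12673.

Chernozhukov, V., D. Chetverikov, and K. Kato (2014): ``Gaussian approximation of suprema of empirical processes,'' \emph{Annals of Statistics}, 42, 1564--1597.

Chernozhukov, V., S. Lee, and A. Rosen (2013): ``Intersection bounds: estimation and inference,'' \emph{Econometrica}, 81, 667--737.

Colangelo, K., and Y.-Y. Lee (2020): ``Double debiased machine learning nonparametric inference with continuous treatments,'' arXiv:2004.03036.

Donoho, D. (1988): ``One-sided inference about functionals of a density,'' \emph{Annals of Statistics}, 16, 1390--1420.

Ibragimov, I., and R. Khas'minskii (1982): ``Estimation of the maximum value of a signal in Gaussian white noise,'' \emph{Mathematical Notes}, 32, 746--750.

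Ji, W., L. Lei, and A. Spector (2023): ``Model-agnostic covariate-assisted inference on partially identified causal effects,'' arXiv:2310.08115.

Kallus, N., and A. Zhou (2018): ``Policy evaluation and optimization with continuous treatments,'' \emph{Proceedings of AISTATS}.

Kerkyacharian, G., and D. Picard (1996): ``Estimating nonquadratic functionals of a density using Haar wavelets,'' \emph{Annals of Statistics}, 24, 485--507.

Khandamiryan, G., and V. Semenova (2026): ``Adaptive estimation of aggregated values of conditional linear programs,'' arXiv:2606.08359.

Koltchinskii, V., and M. Zhilova (2021): ``Efficient estimation of smooth functionals in Gaussian shift models,'' \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 57, 351--386.

Lepski, O., A. Nemirovski, and V. Spokoiny (1999): ``On estimation of the $L_r$ norm of a regression function,'' \emph{Probability Theory and Related Fields}, 113, 221--253.

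Levis, A., M. Bonvini, Z. Zeng, L. Keele, and E. Kennedy (2025): ``Covariate-assisted bounds on causal effects with instrumental variables,'' \emph{Journal of the Royal Statistical Society, Series B}.

Luedtke, A., and M. van der Laan (2016): ``Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy,'' \emph{Annals of Statistics}, 44, 713--742.

Manski, C. (2003): \emph{Partial Identification of Probability Distributions}. Springer.

Nemirovski, A. (2000): ``Topics in non-parametric statistics,'' in \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}. Springer.

Robins, J., L. Li, E. Tchetgen, and A. van der Vaart (2008): ``Higher order influence functions and minimax estimation of nonlinear functionals,'' \emph{IMS Collections}, 2, 335--421.

Semenova, V. (2023): ``Aggregated intersection bounds and aggregated minimax values,'' arXiv:2303.00982, version of June 2024.

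Tsybakov, A. (2009): \emph{Introduction to Nonparametric Estimation}. Springer.

van der Vaart, A., and J. Wellner (1996): \emph{Weak Convergence and Empirical Processes}. Springer.

Whitehouse, J., Q. Chen, M. Austern, and V. Syrgkanis (2025): ``Inference on optimal policy values and other irregular functionals via softmax smoothing,'' arXiv:2507.11780.

\endgroup

\end{document}
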